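\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ci}{C^\infty}
\newcommand{\db}{\bar\partial}
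\newcommand{\red}{\mathrm{red}}
\newcommand{\alg}{\m{alg}}
\newcommand{\m}[1]{\mathrm{#1}}
\newcommand{\Dol}{\mathsf{Dol}}
\newcommand{\dAn}{\mathsf{dAn}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Derived Complex Spaces as Dolbeault dg-Manifolds]{Derived Complex Spaces as Dolbeault Differential Graded Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex manifold is a smooth manifold with a square-zero $\db$-operator. We prove the corresponding statement for derived complex analytic spaces. We introduce Dolbeault dg-manifolds, which are finite-dimensional smooth objects whose almost complex structure is integrable only up to homotopy, and prove a Newlander--Nirenberg theorem for them. We then show that they form a category of fibrant objects whose $\infty$-category is equivalent to that of derived complex spaces of finite type. No Stein, embeddability or resolution hypothesis is needed. As a consequence, we obtain an integrability criterion for singular complete intersections in almost complex manifolds.
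\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

Derived complex analytic spaces are defined by gluing local models up to coherent homotopy. We show that each one of finite type can instead be given by a single first-order differential operator on a finite-dimensional manifold. Carchedi \cite{Car} proved a theorem of this kind for derived smooth manifolds: up to quasi-isomorphism, they are dg-manifolds. Its literal translation to complex geometry, using holomorphic dg-manifolds, is false, because a compact complex manifold may carry too few holomorphic vector bundles. Our remedy is to use smooth bundles, and to let the differential contain the $\db$-operator. The ambient manifold is then only almost complex, and its Nijenhuis tensor vanishes only up to homotopy. We prove that this weak integrability still produces holomorphic coordinates, and that the resulting objects recover derived complex spaces together with all their mapping spaces.

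\section*{Organization and main results}

Section \ref{sec:history} reviews earlier work. The rest of the paper has two parts. Part \ref{part:background}, consisting of Sections \ref{sec:graded}--\ref{sec:cfo}, collects the background. Part \ref{part:new} contains the new results.

In Section \ref{sec:dol} we define a \emph{Dolbeault dg-manifold}. It is a smooth manifold $V$ with a sheaf of algebras, locally of the form $\Ci_V[\theta,\xi]$, and a differential $Q$. There are finitely many generators $\theta$ of degree $1$ and $\xi$ of negative degree, and the linear part of $Q$ is subject to one open condition. The basic example is the Dolbeault resolution $(\Omega^{0,\bullet}[\xi],\db+q)$ of a holomorphic dg-manifold $(\cO[\xi],q)$. Our first result is a derived Newlander--Nirenberg theorem.

\begin{theorem*}[Theorem \ref{thm:NN}]
Near each point of its classical locus, a Dolbeault dg-manifold is isomorphic to the Dolbeault resolution of a holomorphic dg-manifold.
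\end{theorem*}

It has a consequence whose statement involves no derived geometry.

\begin{corollary*}[Corollary \ref{cor:singular}]
Let $(V,J)$ be an almost complex manifold, and let $I$ be an ideal of complex-valued smooth functions generated by a Koszul-regular sequence. Suppose that $\db_J$ preserves $I$, and that the Nijenhuis tensor vanishes modulo $I$. Then near each zero of $I$ there are coordinates, $J$-holomorphic modulo $I$, in which $I$ is generated by holomorphic functions.
\end{corollary*}

In Section \ref{sec:homotopy} we show that Dolbeault dg-manifolds form a category of fibrant objects (Theorem \ref{thm:cfo}), and we attach a derived complex space to each of them. Section \ref{sec:equivalence} proves the main result.

\begin{theorem*}[Theorem \ref{thm:main}]
There is an equivalence of $\infty$-categories
\[
\An:\Dol_\infty\stackrel{\sim}{\longrightarrow}\dAn^{\m{ft}}
\]
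from the localization of the category of Dolbeault dg-manifolds at its weak equivalences to the $\infty$-category of derived complex spaces of finite type.
\end{theorem*}

Finite type means that the space is locally an iterated derived zero locus of bounded size (Definition \ref{def:ft}). This includes all compact local complete intersections, and all compact quasi-smooth derived complex spaces. We do not treat spaces whose local models need infinitely many generators.

\section*{Conventions and notation}

\begin{itemize}
\item Gradings are cohomological, and repeated indices are summed. Smooth functions and vector bundles are complex, unless stated otherwise.
\item Manifolds and complex spaces are Hausdorff and second countable. Dimensions of manifolds and ranks of bundles are locally constant and bounded.
\item We use the following standard facts about a separable metrizable space of finite covering dimension. Every open cover has a refinement consisting of finitely many families of disjoint open sets. Every vector bundle is a summand of a trivial one.
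\item Over a closed subset $Z$ of a manifold, vector bundles and sections of sheaves extend to a neighborhood of $Z$. In particular, a local isomorphism which maps $Z$ homeomorphically onto a closed subset is an isomorphism between neighborhoods.
\end{itemize}

\section{A short history of the problem}\label{sec:history}

\subsection{Strict models in derived geometry}
The first global objects of derived geometry were the dg-schemes of Ciocan-Fontanine and Kapranov \cite{CFK}. These are explicit, but are glued by isomorphisms rather than by quasi-isomorphisms. To\"en and Vezzosi \cite[\S3.3]{TV} raised the question of how they compare with homotopy coherent objects.

In the smooth setting nothing is lost by strictness. Behrend, Liao and Xu \cite{BLX} made dg-manifolds into a category of fibrant objects, and Carchedi \cite{Car} identified its localization with the $\infty$-category of derived manifolds. His key idea is to write a dg-manifold as a tower of derived zero loci. This reduces the comparison of mapping spaces to maps into shifted lines, and such maps are cocycles, homotopic exactly when they are cohomologous. We use this argument in Lemma \ref{lem:line} and Proposition \ref{prop:charts}.

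Derived complex spaces were introduced by Lurie \cite{Lur}, and developed by Porta \cite{Por} and Porta--Yu \cite{PY}. Pridham \cite{Pri} modeled their Stein pieces by dg-algebras with entire functional calculus; a general space is still obtained from such pieces by homotopy coherent gluing. Holomorphic dg-manifolds do not remove the need for this gluing, as the following example shows.

\begin{example}
Let $T$ be a very general complex torus of dimension $3$. By Voisin \cite[Appendix]{Voi}, all holomorphic vector bundles on $T$ have vanishing rational Chern classes in positive degrees. Fix $x\in T$, and let $X$ be the derived thickening of $T$ with structure sheaf the derived symmetric algebra on $\cO_x[1]$, where $\cO_x$ is the skyscraper sheaf. The Koszul resolution of $\cO_x$ shows that $X$ is of finite type. Its cotangent complex restricts on $T$ to $\Omega^1_T\oplus\cO_x[1]$, which has $\m{ch}_3\neq0$. So this restriction is not a bounded complex of holomorphic vector bundles, and $X$ is not a holomorphic dg-manifold of finite rank.
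\end{example}

\subsection{The $\db$-operator in place of gluing}
By the theorem of Newlander and Nirenberg \cite{NN}, a complex manifold is determined by the dg-algebra $(\Omega^{0,\bullet},\db)$. Kontsevich \cite{Kon} regarded this algebra as a dg-manifold. Costello's $L_\infty$-spaces \cite{Cos} encode complex manifolds in a related way; their homotopy theory was recently studied by Jiang \cite{Jia}.

The closest precedents for our results are linear, and concern a fixed complex manifold. Pali \cite{Pal} proved that a sheaf of $\Ci$-modules with a flat $\db$-connection and finite local free resolutions comes from a coherent analytic sheaf. Block \cite{Blo} proved that, on a compact complex manifold, finite complexes of smooth bundles with a flat antiholomorphic superconnection present the coherent derived category; see also \cite{CHL,BSW}. Theorems \ref{thm:NN} and \ref{thm:main} are nonlinear counterparts of these results, in which no ambient complex manifold is given. There is a Newlander--Nirenberg theorem for supermanifolds \cite{McH}, but there the reduced manifold is integrable, whereas ours need not be. Bailey's normal form for generalized complex structures \cite{Bai} is similar in spirit.

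Besides Carchedi's argument, we borrow three ideas. The proof of Theorem \ref{thm:NN} adapts Malgrange's proof \cite{Mal} of the classical theorem, which reduces to the real analytic case by elliptic regularity. The real analytic case is a holomorphic version of Vaintrob's normal form \cite{Vai}. Finally, gluing charts after stabilizing them is familiar from Kuranishi spaces and from \cite{Joy}, and Proposition \ref{prop:trivial} has a smooth precursor in \cite{BLX2}.

\part{Background}\label{part:background}

\section{Complex graded geometry}\label{sec:graded}

\begin{definition}
A \textbf{graded domain} is an open set $V\subset\R^d$ with the sheaf of graded commutative algebras
\[
\A=\Ci_V[\theta^1,\dots,\theta^n,\xi^1,\dots,\xi^r],\qquad |\theta^i|=1,\quad|\xi^a|<0.
\]
A \textbf{graded manifold} is a manifold with a sheaf of graded $\C$-algebras which is locally of this form, with $n$, $r$ and the degrees bounded. Morphisms are morphisms of graded ringed spaces over $\C$.
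\end{definition}

Let $\cN\subset\A$ be the ideal generated by the elements of nonzero degree. The image $a_\red$ of $a$ in $\A/\cN=\Ci_V$ is its \textbf{reduction}. Two elements of $\A^0$ are \textbf{conjugate} if their reductions are complex conjugate. We write $\bar z$ for a chosen conjugate of $z$; it is unique up to nilpotents. For $x\in V$, let $\fm_x$ be the kernel of $a\mapsto a_\red(x)$. The degree $0$ part of $\fm_x/\fm_x^2$ is $T^*_xV\otimes\C$.

A monomial of degree $j$ has at most $2n+|j|$ factors. Hence each $\A^j$ has finite rank, and its $\cN$-adic filtration is finite. The usual proofs for supermanifolds with complex-valued functions (cf.\ \cite{DM}) therefore give the following.
\begin{itemize}
\item[(G1)] A morphism to a graded domain is a choice of pullbacks of the coordinates, of the correct degrees, such that the reductions of those of degree $0$ define a map into the domain. In particular, a morphism to $\C=\R^2$ is a conjugate pair.
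\item[(G2)] A morphism inducing a bijection on $\fm/\fm^2$ at a point is a local isomorphism there. One inducing an injection is locally a projection.
\item[(G3)] A derivation of degree $0$ whose reduction is a real vector field has a flow, defined wherever the flow of the reduction is.
\item[(G4)] The reduction map has a \textbf{splitting} $\Ci_V\to\A^0$ as a map of sheaves of algebras.
\end{itemize}
For (G4), embed $V$ in some $\R^N$, lift the coordinate functions to $\A^0$ with a partition of unity, and compose the resulting morphism with a tubular retraction.

\section{Derived complex spaces}\label{sec:dan}

We recall the definition from \cite[\S\S11--12]{Lur} and \cite{Por}. Let $\mathcal T$ be the category of Stein open subsets of the spaces $\C^n$, with holomorphic maps. An \textbf{analytic structure} on a topological space $Z$ is a functor $\cO$ from $\mathcal T$ to sheaves of spaces on $Z$ which preserves finite products and pullbacks along open embeddings, and takes open covers to effective epimorphic families. A morphism $(Z,\cO)\to(Z',\cO')$ is a continuous map $\phi$ with a transformation $\phi^{-1}\cO'\to\cO$ whose naturality squares at open embeddings are cartesian.

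Restriction to polynomial maps makes $\cO^{\alg}=\cO(\C)$ a sheaf of derived commutative $\C$-algebras. The pair $(Z,\cO)$ is a \textbf{derived complex space} if $(Z,\pi_0\cO^{\alg})$ is a complex space on which all the $\pi_k\cO^{\alg}$ are coherent. These form an $\infty$-category $\dAn$. Equivalences of sheaves on such spaces are detected on stalks. We need the following facts from \cite{Lur,Por}.
\begin{itemize}
\item[(D1)] Maps into a given space form a sheaf on the source, and spaces glue along open subspaces. The maps into an open subspace of $Y$ form the union of those components of $\Map(X,Y)$ whose underlying continuous map lands in it.
\item[(D2)] For $M\in\mathcal T$ with its usual structure, $\Map(X,M)\simeq\Gamma(X,\cO_X(M))$.
\item[(D3)] Let $Y'\to Y$ be a closed immersion, that is, a closed embedding which is surjective on $\pi_0\cO^{\alg}$. Then $X\times_YY'$ exists for every $X\to Y$. Its underlying space is the fiber product of the underlying spaces, and its sheaf $\cO^{\alg}$ is the derived tensor product.
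\item[(D4)] A morphism is an equivalence if it is a homeomorphism and an equivalence on $\cO^{\alg}$.
\end{itemize}
In particular, the iterated loop objects $\Omega^k\C$ at $0\in\C$ exist, and
\begin{equation}\label{eq:loops}
\pi_0\Map(X,\Omega^k\C)\cong\pi_k\Gamma(X,\cO_X^{\alg}).
\end{equation}

\begin{definition}\label{def:ft}
A \textbf{cell} is a derived complex space obtained from a Stein open subset of $\C^n$ by finitely many steps, each of which replaces $Y$ by the fiber over $0$ of a map $Y\to\Omega^k\C$, for some $k\geq0$. Its \textbf{size} is $n+\sum(k+1)$, the sum being over the steps. A derived complex space is of \textbf{finite type} if it has an open cover by cells of bounded size. These spaces form a full subcategory $\dAn^{\m{ft}}\subset\dAn$.
\end{definition}

For a compact space, the bound is automatic. The steps with $k=0$ are derived zero loci of functions, and they give the local models for quasi-smooth spaces.

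\section{Categories of fibrant objects}\label{sec:cfo}

A \textbf{category of fibrant objects} \cite{Bro} is a category $\mathsf D$ with a terminal object and two subcategories containing the isomorphisms, the fibrations and the weak equivalences. Every map to the terminal object is a fibration, and weak equivalences satisfy $2$-out-of-$3$. Pullbacks of fibrations exist and are fibrations, and pullbacks of trivial fibrations are trivial. Every diagonal factors as a weak equivalence followed by a fibration. Write $\mathsf D_\infty$ for the $\infty$-categorical localization at the weak equivalences. We call the morphisms of $\mathsf D$ \emph{strict}.

\begin{theorem}[{\cite{Bro}, \cite[\S\S7.5--7.6]{Cis}}]\label{thm:brown}\leavevmode
\begin{enumerate}
\item $\mathsf D_\infty$ has finite limits, and $\mathsf D\to\mathsf D_\infty$ preserves the terminal object and pullbacks along fibrations.
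\item Every morphism of $\mathsf D_\infty$ is homotopic to $gp^{-1}$, with $g$ strict and $p$ a trivial fibration. For a weak equivalence, $g$ may be taken to be a trivial fibration. A functor on $\mathsf D$ which inverts trivial fibrations inverts all weak equivalences.
\item The fibrations with target $X$ form a category of fibrant objects with localization $(\mathsf D_\infty)_{/X}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:strict}
Suppose that every trivial fibration has a section. Let $E\to B$ be a fibration, and let $X\to B$ be strict. Then every component of the space of lifts $X\to E$ in $\mathsf D_\infty$ contains a strict lift. In particular, every morphism of $\mathsf D_\infty$ is homotopic to a strict one.
\end{lemma}

\begin{proof}
By (1) and (3), a component is a homotopy class of maps from $X$ to $X\times_BE$ among fibrations over $X$. Write it as $gp^{-1}$ by (2), and replace $p^{-1}$ by a section of $p$.
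\end{proof}

\begin{lemma}\label{lem:formal}
Let $\mathsf C$ be an $\infty$-category with finite limits, let $G$ be a functor from $\mathsf C$ to spaces which preserves them, and let $e\in G(X)$. Suppose that
\begin{enumerate}
\item[(i)] the induced map $\Map(X,Y)\to G(Y)$ is surjective on $\pi_0$ for all $Y$, and
\item[(ii)] every $h:X\to X$ with $h_*e\simeq e$ is an equivalence.
\end{enumerate}
Then $\Map(X,Y)\to G(Y)$ is an equivalence for all $Y$.
\end{lemma}

\begin{proof}
We must show that $(X,e)$ is initial in the category of elements of $G$. This category has finite limits. Replacing $\mathsf C$ by it, we may assume that $X$ maps to every object and that all its endomorphisms are invertible. Given $S^k\to\Map(X,Y)$, put $P=X\times_{Y^{S^k}}Y$. There is a map $X\to P$, and its composite with $P\to X$ is invertible. So $P\to X$ has a section, which means that the given sphere is null-homotopic. Hence the nonempty space $\Map(X,Y)$ is contractible.
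\end{proof}

\part{New Results}\label{part:new}

\section{Dolbeault dg-manifolds}\label{sec:dol}

\subsection{Definition and examples}
Let $(V,\A)$ be a graded manifold, and let $Q$ be a derivation of $\A$ of degree $1$ with $Q^2=0$. The \textbf{classical locus} $Z\subset V$ is the closed set on which $(Q\xi)_\red$ vanishes for all $\xi\in\A^{-1}$. For $x\in Z$, the derivation $Q$ preserves $\fm_x$. It therefore makes $\fm_x/\fm_x^2$ into a complex
\[
\cdots\longrightarrow E^{-2}_x\longrightarrow E^{-1}_x\longrightarrow T^*_xV\otimes\C\stackrel{\rho_x}{\longrightarrow}E^1_x,
\]
where $E$ is the graded vector bundle $\cN/\cN^2$.

\begin{definition}
$\X=(V,\A,Q)$ is a \textbf{Dolbeault dg-manifold} if, for every $x\in Z$, the map $\rho_x$ restricts to a bijection from the real cotangent space $T_x^*V$ to $E^1_x$. Its \textbf{cotangent complex} at $x$ is
\[
\LL_x=\big(\cdots\to E^{-2}_x\to E^{-1}_x\to\ker\rho_x\big).
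\]
A morphism in the category $\Dol$ is a germ, along the classical locus of the source, of morphisms of graded manifolds commuting with $Q$.
\end{definition}

The condition implies that
\begin{equation}\label{eq:types}
T^*_xV\otimes\C=\LL^0_x\oplus\overline{\LL^0_x},\qquad \rho_x:\overline{\LL^0_x}\stackrel{\sim}{\longrightarrow}E^1_x.
\end{equation}
Morphisms preserve classical loci. For $U\subset Z$ open, we write $\X_U$ for the restriction of $\X$ to an open set meeting $Z$ in $U$. Morphisms $\X_U\to\Y$ form a sheaf in $U$.

\begin{remark}\label{rem:J}
The map $\xi\mapsto(Q\xi)_\red$ is a section $s$ of the dual of $E^{-1}$, with zero set $Z$. Choose a splitting (G4). Then, near $Z$, the map $f\mapsto Qf \bmod\cN^2$ is the operator $\db_J$ of an almost complex structure $J$, with $E^1=\Lambda^{0,1}$. If there are no negative generators, $Q^2=0$ says that $J$ is integrable. In general $Qf$ also has terms of the form $\xi\theta\theta$, whose differentials contain multiples of $s$, and so $J$ need not be integrable.
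\end{remark}

\begin{example}
Let $M\subset\C^n$ be a Stein open set, and let $q$ be an $\cO_M$-linear differential on $\cO_M[\xi^1,\dots,\xi^r]$, where $|\xi^a|<0$. Then $(\Omega^{0,\bullet}_M[\xi],\db+q)$ is a Dolbeault dg-manifold, with $\theta^i=d\bar z^i$. We call it a \textbf{holomorphic chart}.
\end{example}

\begin{example}\label{ex:lines}
For $k\geq0$, let $\C[-k]$ be the holomorphic chart with one coordinate $y$, of degree $-k$, and $q=0$. Let $\K_k$ be obtained from it by adding a generator $\eta$ with $Q\eta=y$. By (G1), a morphism $\X\to\C[-k]$ is a cocycle $y\in\Gamma(Z,\A^{-k})$, and a morphism $\X\to\K_k$ is an arbitrary element $\eta\in\Gamma(Z,\A^{-k-1})$. In both cases, when $k=0$, one must in addition choose a conjugate $\bar y$ of $y$. A \textbf{cone} is a finite product of copies of the $\K_k$.
\end{example}

\subsection{The Newlander--Nirenberg theorem}

\begin{theorem}\label{thm:NN}
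Let $\X$ be a Dolbeault dg-manifold, and let $x\in Z$. Then a neighborhood of $x$ is isomorphic to a holomorphic chart.
\end{theorem}

We first set up notation. Choose $z^1,\dots,z^n\in\A^0$ vanishing at $x$, whose classes form a basis of $\LL^0_x$. Choose conjugates $\bar z^i$ and negative generators $\xi^a$, and put $\theta^i=Q\bar z^i$. By \eqref{eq:types} and (G2), $(z,\bar z,\theta,\xi)$ is a coordinate system near $x$.

Write $w^\alpha$ for any of the $z^i$ or $\xi^a$, and $\partial_\alpha=\partial/\partial w^\alpha$. Let $\fg^j$ be the finite-dimensional space of tuples $(u^\alpha)$, with $u^\alpha\in\C[\theta,\xi]$ of degree $|w^\alpha|+j$. The operators
\[
\db=\theta^i\frac{\partial}{\partial\bar z^i},\qquad \db^*=-\frac{\partial}{\partial\theta^i}\frac{\partial}{\partial z^i},\qquad \square=\db\db^*+\db^*\db=-\frac{\partial^2}{\partial z^i\partial\bar z^i}
\]
act componentwise on $\fg$-valued functions. For a $\fg^1$-valued function $\mu$, put $Q_\mu=\db+\mu^\alpha\partial_\alpha$. Its square is a derivation which kills $\bar z$ and $\theta$, so
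\[
Q_\mu^2=R_\mu^\alpha\,\partial_\alpha,\qquad R_\mu^\alpha=\db\mu^\alpha+\mu^\beta\partial_\beta\mu^\alpha .
\]
In our coordinates, $Q=Q_\mu$ with $\mu^\alpha=Qw^\alpha$.

\begin{lemma}\label{lem:analytic}
There is a coordinate system near $x$ in which $Q=Q_\nu$, with $\nu$ real analytic.
\end{lemma}

\begin{proof}
\underline{Step 1: rescaling.} For $\delta\neq0$, multiply $z$, $\bar z$ and $\theta$ by $\delta^2$, and $\xi^a$ by $\delta^{|\xi^a|}$. This preserves $\db$. Consider a term $c(z)\theta^I\xi^K$ of $\mu^\alpha$. Its degree is $|I|+|\xi^K|=|w^\alpha|+1$, so its coefficient becomes
\[
\delta^{|I|+1}c(\delta^2z)\quad\text{if }|w^\alpha|<0,\qquad\qquad \delta^{|I|-1}c(\delta^2z)\quad\text{if }|w^\alpha|=0.
\]
In the second case $|I|\geq1$, and if $|I|=1$ then $c(0)=0$, since $\rho_x(dz^i)=0$. We thus get a family $\mu_\delta$ on the unit ball, smooth in $(\delta,z)$ for small $\delta$, with $\mu_0=0$.

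Multiply $\mu_\delta$ by a fixed cutoff function equal to $1$ on the ball $B$ of radius $1/2$. Regard the result as a function on a flat complex torus $T$ containing the unit ball, and denote it simply by $\mu$. Then $R_\mu=0$ on $B$.

\underline{Step 2: changes of coordinates.} Given small functions $u:T\to\fg^0$ and $\nu:T\to\fg^1$, define an endomorphism $\Psi$ of the graded manifold $(T,\Ci_T[\theta,\xi])$ by
\[
\Psi^*w^\alpha=w^\alpha+u^\alpha,\qquad \Psi^*\bar z^i=\bar z^i+\bar u^i,\qquad\Psi^*\theta^i=Q_\nu(\bar z^i+\bar u^i).
\]
Here $\bar u^i\in\Ci_T$ is the complex conjugate of the reduction of $u^i$. Consider the equation
\begin{equation}\label{eq:gauge}
\nu^\alpha+\db u^\alpha+\nu^\beta\partial_\beta u^\alpha=\Psi^*\mu^\alpha,
\end{equation}
which says that $Q_\nu\Psi^*w^\alpha=\Psi^*Q_\mu w^\alpha$.

The right-hand side is computed by Taylor expansion of the given smooth function $\mu$. So, at each point, \eqref{eq:gauge} is a smooth equation in $\delta$, $z$, the value of $\nu$ and the $1$-jet $j^1u$. No derivative of $\nu$ occurs. By the finite-dimensional implicit function theorem, for small $\delta$ and $j^1u$ it has a unique small solution
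\[
\nu=\Phi(\delta,z,j^1u),\qquad\text{with}\qquad \Phi(0,z,j^1u)=-\db u+O(|j^1u|^2),
\]
and $\Phi$ is smooth.

\underline{Step 3: fixing a gauge.} Let $\mathcal B^k$ be the Banach space of H\"older functions $T\to\fg^0$ of class $C^{k,1/2}$ which have mean zero and are killed by $\db^*$. By Schauder theory, $\square=\db^*\db$ is an isomorphism $\mathcal B^2\to\mathcal B^0$. The map
\[
\R\times\mathcal B^2\to\mathcal B^0,\qquad(\delta,u)\mapsto\db^*\Phi(\delta,z,j^1u)
\]
is defined and smooth near the origin. It vanishes there, and its derivative in $u$ is $-\square$. So for small $\delta$ there is a solution $u$ of $\db^*\nu=0$, which tends to $0$ in $C^{2,1/2}$ as $\delta\to 0$.

This $u$ also solves the quasilinear system $\db^*\Phi(\delta,z,j^1u)-\db\db^*u=0$. Its symbol is close to that of $-\square$, so it is elliptic, and $u$ is smooth. Fix a small $\delta\neq0$. Then the reduction of $\Psi$ is $C^1$-close to the identity, and its linear part on $\theta,\xi$ is close to the identity. By (G2), $\Psi$ is an automorphism.

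\underline{Step 4: flatness.} The derivations $Q_\nu\Psi^*$ and $\Psi^*Q_\mu$ agree on $w^\alpha$ by \eqref{eq:gauge}, and on $\bar z^i$ by the definition of $\Psi$. On $\theta^i$ they differ by $Q_\nu^2\bar u^i$. By the chain rule, for every function $a$,
\begin{equation}\label{eq:chain}
Q_\nu\Psi^*a=\Psi^*Q_\mu a+(Q_\nu^2\bar u^i)\,\Psi^*\frac{\partial a}{\partial\theta^i}.
\end{equation}
Take $a=\mu^\alpha$. The left-hand side is then $Q_\nu^2(w^\alpha+u^\alpha)$, so
\[
R_\nu^\alpha+R_\nu^\beta\,\partial_\beta u^\alpha-R_\nu^\beta\,(\partial_\beta\bar u^i)\,\Psi^*\frac{\partial\mu^\alpha}{\partial\theta^i}=\Psi^*R_\mu^\alpha .
\]
At each point, the left-hand side is a linear function of $R_\nu\in\fg^2$ which is close to the identity. Hence $R_\nu=0$ over $\Psi^{-1}(B)$. There, by \eqref{eq:chain}, $\Psi$ intertwines $Q_\nu$ with $Q_\mu$.

\underline{Step 5: analyticity.} Over $\Psi^{-1}(B)$ we have $R_\nu=0$ and $\db^*\nu=0$. Applying $\db^*$ to the first equation gives
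\[
\square\nu^\alpha+\db^*(\nu^\beta\partial_\beta\nu^\alpha)=0.
\]
This is a determined system with polynomial nonlinearity, and it is elliptic because $\nu$ is small. Smooth solutions of analytic elliptic systems are real analytic \cite{Mor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NN}]
Take coordinates as in Lemma \ref{lem:analytic}, translated so that $x$ is the origin. Replace $\bar z$ by an independent complex variable $\zeta$. We get a holomorphic graded domain with coordinates $(w,\zeta,\theta)$, and a differential $Q=\theta^i\partial/\partial\zeta^i+\nu^\alpha\partial_\alpha$ on it. Put
\[
\cE=[Q,\zeta^i\partial/\partial\theta^i].
\]
This derivation has degree $0$ and commutes with $Q$, and
\[
\cE\zeta=\zeta,\qquad\cE\theta=\theta,\qquad\cE w^\alpha=\zeta^i\frac{\partial\nu^\alpha}{\partial\theta^i}.
\]
Let $W(t;w',\zeta,\theta)$ be the solution of
\[
\frac{dW^\alpha}{dt}=\zeta^i\frac{\partial\nu^\alpha}{\partial\theta^i}(W,t\zeta,t\theta),\qquad W(0)=w'.
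\]
Expanded in monomials, this is a finite holomorphic system of ordinary differential equations, whose right-hand side vanishes for $\zeta=0$. So the solution exists up to $t=1$ for $(z',\zeta)$ near the origin, and $W(1)\equiv w'$ modulo $\zeta$. The equation $w=W(1;w',\zeta,\theta)$ therefore defines new holomorphic coordinates $(w',\zeta,\theta)$.

By uniqueness of solutions, $W(t;w',\zeta,\theta)=W(1;w',t\zeta,t\theta)$. Differentiating at $t=1$ shows that, in the new coordinates, $\cE$ is the Euler field $\zeta^i\partial/\partial\zeta^i+\theta^i\partial/\partial\theta^i$. Now $\cE Qw'=Q\cE w'=0$. Hence $Qw'^\alpha=q^\alpha(w')$ depends only on $w'=(z',\xi')$. In particular $Qz'=0$, since no function of $w'$ has degree $1$.

Restrict to $\zeta=\bar z$. The classes of the $z'^i$ at $x$ are independent and lie in $\ker\rho_x$, and $\xi'\equiv\xi$ modulo $\fm_x^2$. Choose conjugates $\bar z'$. By \eqref{eq:types} and (G2), $(z',\bar z',Q\bar z',\xi')$ is a coordinate system near $x$. In it, $Q=\db+q$.
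\end{proof}

\begin{corollary}\label{cor:singular}
Let $(V,J)$ be an almost complex manifold, and let $I=(s_1,\dots,s_r)\subset\Ci_V$. Suppose that the Koszul complex of the $s_a$ is a resolution of $\Ci_V/I$, and that
\[
\db_JI\subset I\Omega^{0,1},\qquad\db_J^2\,\Ci_V\subset I\Omega^{0,2}.
\]
Then near each common zero of the $s_a$ there are complex coordinates $z^i$, with $\db_Jz^i\in I\Omega^{0,1}$, in which $I$ is generated by holomorphic functions.
\end{corollary}

\begin{proof}
Work on stalks at the given point. Let $\A=\Omega^{0,\bullet}[\xi_1,\dots,\xi_r]$ with $|\xi_a|=-1$, and call the form degree the \emph{weight}. Let $Q_0$ be the Koszul differential, and let $\mathcal I$ be the kernel of $\A\to\Omega^{0,\bullet}/I\Omega^{0,\bullet}$. By hypothesis $(\mathcal I,Q_0)$ is acyclic. The complex of derivations $\A\to\mathcal I$, with differential $[Q_0,-]$, has a finite filtration whose quotients are shifts of $\mathcal I$, one for each coordinate. So it too is acyclic.

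Write $\db_Js_a=A_a^bs_b$, and extend $\db_J$ to a derivation $Q_1$ by $Q_1\xi_a=A_a^b\xi_b$. Then $[Q_0,Q_1]=0$. The operator induced by $\db_J$ on $\A/\mathcal I$ squares to zero, because this algebra is generated by functions $f$ and the forms $\db_Jf$.

Suppose that derivations $Q_j:\A\to\mathcal I$ of degree $1$ and weight $j$ have been chosen for $2\leq j\leq k$, in such a way that $(Q_0+\dots+Q_k)^2$ has weight greater than $k$. Its component of weight $k+1$ takes values in $\mathcal I$ and commutes with $Q_0$. It is therefore of the form $-[Q_0,Q_{k+1}]$. Weights are bounded, so we arrive at $Q=\sum Q_j$ with $Q^2=0$. This is a Dolbeault dg-manifold, and $Q$ induces $\db_J$ on $\A/\mathcal I$.

Take for $z^i$ the reductions of the coordinates given by Theorem \ref{thm:NN}. Those coordinates are killed by $Q$, so $\db_Jz^i\in I\Omega^{0,1}$. Finally, $I$ is generated by the functions $(Q\xi)_\red$ for any system of generators $\xi$, and in a holomorphic chart these are holomorphic.
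\end{proof}

\section{The homotopy theory of Dolbeault dg-manifolds}\label{sec:homotopy}

\subsection{The category of fibrant objects structure}

\begin{definition}
A morphism $f:\X\to\Y$ in $\Dol$ is a \textbf{fibration} if $\LL_{f(x)}\to\LL_x$ is injective at every classical point $x$. It is a \textbf{weak equivalence} if it is bijective on classical loci and each $\LL_{f(x)}\to\LL_x$ is a quasi-isomorphism.
\end{definition}

By \eqref{eq:types}, if the map on $\LL$ is injective, or bijective, then so is the map on $\fm/\fm^2$. By (G2), a fibration is thus locally a projection of graded manifolds, near the classical locus. If $\K$ is a cone, then $\Y\times\K\to\Y$ is a trivial fibration.

\begin{proposition}\label{prop:path}
For every $\Y$ there are a cone $\K$ and a morphism $e:\Y\times\K\to\Y$ which restricts to the identity on $\Y\times0$, such that $(\m{pr},e):\Y\times\K\to\Y\times\Y$ is a fibration.
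\end{proposition}

\begin{proof}
By Theorem \ref{thm:NN}, after shrinking, the manifold underlying $\Y$ is covered by open sets $V_0,\dots,V_m$, each a disjoint union of open subsets of holomorphic charts. Choose a subordinate partition of unity $\chi_j$, and regard it in $\A^0$ by (G4).

Choose a cone $\K$ with enough factors to assign, to each $j$ and each holomorphic coordinate $w^\alpha$ on a piece of $V_j$, a factor with coordinates $\eta_j^\alpha$ and $y_j^\alpha=Q\eta_j^\alpha$, where $|y_j^\alpha|=|w^\alpha|$. Different $j$ use different factors. On $\Y\times\K$ put
\[
\iota=\sum_j\chi_j\iota_j,\qquad\iota_j=\eta_j^\alpha\frac{\partial}{\partial w^\alpha}+\bar y_j^i\frac{\partial}{\partial\theta^i},\qquad\cE=[Q,\iota].
\]
The derivation $[Q,\iota_j]$ sends $z^i$ to $y_j^i$ and $\bar z^i$ to $\bar y_j^i$, and it kills the coordinates of $\K$. So its reduction is real. Since $Q\chi_j\in\cN$, the reduction of $\cE$ is real as well.

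Let $\mathcal J$ be the ideal generated by the coordinates of $\K$. Then $\cE$ takes values in $\mathcal J$, and $\cE\mathcal J\subset\mathcal J^2$. By (G3), its time-one flow exists near $\Y\times0$. This flow commutes with $Q$, and sends $a$ to $a+\cE a$ modulo $\mathcal J^2$. Let $e$ be its composite with the projection to $\Y$.

At a classical point $x$, choose $j$ with $\chi_j(x)\neq0$. For $a\in\LL_x$, the coefficient of $y_j^\alpha$ in the linear part of $\cE a$ is $\chi_j(x)\,\partial_\alpha a(x)$. These coefficients determine $a$. Hence $(a',a)\mapsto\m{pr}^*a'+e^*a$ is injective.
\end{proof}

\begin{theorem}\label{thm:cfo}
$\Dol$ is a category of fibrant objects.
\end{theorem}

\begin{proof}
A fibration is locally a projection, so its pullbacks exist as graded manifolds, and they inherit a differential. The classical locus of a pullback is the fiber product of the classical loci. At a classical point, its complex $\fm/\fm^2$ is a pushout along an injection. The five lemma shows that the condition on $\rho$ is inherited, and $\LL$ is then also a pushout along an injection. So fibrations and trivial fibrations are stable under pullback. Proposition \ref{prop:path} factors the diagonal. The other axioms are clear.
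\end{proof}

\subsection{The structure of trivial fibrations}
Let $N=(N_k)_{k\geq0}$ be finitely many smooth vector bundles of ranks $r_k$, defined near the classical locus of $\X$. Choose a splitting (G4), so that their transition matrices $g_k$ have entries in $\A^0$. We define the \textbf{stabilization} $\X\langle N\rangle\to\X$ by gluing the local products $\X\times\prod_k\K_k^{r_k}$ along
\[
\eta_k\mapsto g_k\eta_k,\qquad\bar y_0\mapsto\bar g_0\bar y_0 .
\]
By Example \ref{ex:lines}, these formulas define morphisms, which satisfy the cocycle condition. The projection is a trivial fibration with a zero section. Over the classical locus,
\begin{equation}\label{eq:stab}
\LL^{-k}_{\X\langle N\rangle}\cong\LL^{-k}_\X\oplus N_k^*\oplus N_{k-1}^*,\qquad N_{-1}=0 .
\end{equation}

\begin{proposition}\label{prop:trivial}
Let $p:\cP\to\X$ be a trivial fibration. Then $p$ is a homeomorphism on classical loci, and $K=\LL_\cP/p^*\LL_\X$ is an acyclic complex of vector bundles. If $N_k$ restricts to the dual of the image of $K^{-k-1}\to K^{-k}$ for each $k$, then $\cP\cong\X\langle N\rangle$ over $\X$. In particular, $p$ has a section.
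\end{proposition}

\begin{proof}
The complex $K$ is bounded and pointwise acyclic, so its differentials have locally constant rank. Choose subbundles $H^{-k-1}\subset K^{-k-1}$ complementary to the kernels. Then $K=H\oplus QH$.

At a given classical point, lift a basis of $H$ to functions $\eta$ on $\cP$. By Example \ref{ex:lines}, they define a morphism to $\X\times\K$ near that point, for some cone $\K$. It is bijective on $\LL$, and hence is a local isomorphism. So $p$ is a local homeomorphism on classical loci. Being bijective, it is a homeomorphism.

Now identify $H^{-k-1}$ with $N_k^*$. Lift the inclusion $H^{-k-1}\subset K^{-k-1}$ to a continuous section of $E_\cP^{-k-1}\otimes N_k$ over the classical locus. Approximate it by a smooth section defined nearby, closely enough that its image is still complementary to the kernel. Lift this to a section $\eta_k$ of $\A_\cP^{-k-1}\otimes N_k$. Choose also a section $\bar y_0$ of $\A^0_\cP\otimes\overline{N_0}$ whose reduction is conjugate to that of $Q\eta_0$. These data define a morphism $\cP\to\X\langle N\rangle$ over $\X$. It is bijective on every $\LL_x$ and is a homeomorphism on classical loci, so it is an isomorphism of germs.
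\end{proof}

Lemma \ref{lem:strict} therefore applies to $\Dol$. The functor which records the set $Z$ and the family of groups $H^*(\LL_x)$ inverts exactly the weak equivalences. So a strict morphism is invertible in $\Dol_\infty$ if and only if it is a weak equivalence.

\subsection{From Dolbeault dg-manifolds to derived complex spaces}
Given $\X$, let $\A_p$ be the restriction to $Z$ of the sheaf of smooth $\A$-valued differential forms on the simplex $\Delta^p$, with differential $Q+d$. Let $\mathcal Z_p\subset\A_p$ be the sheaf of cocycles of total degree $0$. For $a\in\mathcal Z_p$, the cocycle equation gives $da_\red=0$ on $\{x\}\times\Delta^p$ for every $x\in Z$, since $Q\A^{-1}$ vanishes at $x$. So $a$ has a well-defined value $a(x)\in\C$.

For $M\subset\C^n$ in $\mathcal T$, define a simplicial sheaf by
\[
\cO_\X(M)_p=\{a\in\mathcal Z_p^n : a(x)\in M\text{ for all }x\}.
\]
A holomorphic map $h$ acts by Taylor expansion about $a_\red$. The expansion is finite, because $a-a_\red$ is nilpotent, and $h(a)$ is a cocycle by the chain rule. Let $\An(\X)$ be the space $Z$ with the associated functor to sheaves of spaces.

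\begin{proposition}\label{prop:an}
This construction defines a functor $\An:\Dol_\infty\to\dAn$, which sends each $M\in\mathcal T$ to itself. The sheaf of derived rings $\cO^{\alg}_\X$ is presented by $\tau_{\leq0}\A|_Z$, which is quasi-isomorphic to $\A|_Z$, and
\begin{equation}\label{eq:sections}
\pi_k\Gamma(Z,\cO^{\alg}_\X)\cong H^{-k}\Gamma(Z,\A).
\end{equation}
\end{proposition}

\begin{proof}
The stalk of $\cO_\X(M)$ at $x$ is the union of those components of the stalk of $\cO_\X(\C)^n$ whose value at $x$ lies in $M$. It follows that $\cO_\X$ is an analytic structure, and that strict morphisms induce morphisms of analytic structures.

With polynomial forms in place of smooth ones, $\mathcal Z_\bullet$ is Sullivan's construction of the simplicial algebra corresponding to $\tau_{\leq0}\A$. Smooth forms give the same homotopy groups $H^{-k}(\A)$. Indeed, the computation uses only the Poincar\'e lemma and the extension of forms from the boundary of a simplex; see \cite{BG}.

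In a holomorphic chart, $\cO_M[\xi]\to\Omega_M^{0,\bullet}[\xi]$ is a quasi-isomorphism, by the Dolbeault lemma. So Theorem \ref{thm:NN} shows that $\A$ has no cohomology sheaves in positive degrees, and that $\An(\X)$ is a derived complex space. It also gives $\An(M)\simeq M$. The sheaves $\A^j|_Z$ are soft, and $Z$ has finite cohomological dimension. Their global sections therefore compute hypercohomology, which gives \eqref{eq:sections}.

A trivial fibration is a homeomorphism on classical loci, and is locally of the form $\X\times\K\to\X$, with $\X$ a holomorphic chart. On the holomorphic subalgebras, this map adjoins a Koszul resolution of a linear subspace and some contractible pairs of generators. So it is a quasi-isomorphism. By (D4) and Theorem \ref{thm:brown}(2), $\An$ inverts weak equivalences.
\end{proof}

\subsection{Derived zero loci}
Let $y\in\Gamma(Z,\A^{-k})$ be a cocycle on $\Y$, and regard it as a morphism $\Y\to\C[-k]$. The pullback of the fibration $\K_k\to\C[-k]$ is the Dolbeault dg-manifold
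\[
\Y[\eta]=(V,\A[\eta],Q),\qquad Q\eta=y.
\]
Since $\K_k$ is weakly equivalent to a point, $\Y[\eta]$ is the fiber of $y$ in $\Dol_\infty$.

\begin{lemma}\label{lem:fiber}
The functor $\An$ preserves this pullback. Consequently $\An(\C[-k])\simeq\Omega^k\C$.
\end{lemma}

\begin{proof}
The map $\An(\K_k)\to\An(\C[-k])$ is a closed immersion, and the square of classical loci is cartesian. The algebra of $\K_k$ is obtained from that of $\C[-k]$ by freely adjoining $\eta$. So, on stalks, the square of dg-algebras is a homotopy pushout. All four have cohomology in degrees $\leq0$, so this remains true after truncation. Apply (D3) and (D4). For the last statement, note that $\C[-k-1]$ is $\Y[\eta]$ for $\Y$ a point and $y=0$.
\end{proof}

\begin{proposition}\label{prop:tower}
Every holomorphic chart is obtained from some $M\in\mathcal T$ by finitely many steps $\Y\mapsto\Y[\eta]$. Hence $\An$ takes values in $\dAn^{\m{ft}}$.
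\end{proposition}

\begin{proof}
Order the generators $\xi^a$ by decreasing degree. Then $q\xi^a$ is a cocycle involving only earlier generators, so they can be adjoined one at a time. The last statement follows from Lemma \ref{lem:fiber} and Theorem \ref{thm:NN}.
\end{proof}

\section{The equivalence of $\infty$-categories}\label{sec:equivalence}

\subsection{Full faithfulness}
We first treat targets which are holomorphic charts, following \cite{Car}. A general target is not determined by its global functions, so a descent argument will be needed as well. Call $\Y$ a \textbf{good target} if
\[
\Map_{\Dol_\infty}(\X,\Y)\longrightarrow\Map_{\dAn}(\An\X,\An\Y)
\]
is an equivalence for all $\X$.

\begin{lemma}\label{lem:line}
For every $k\geq0$, $\C[-k]$ is a good target.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fiber}, \eqref{eq:loops} and \eqref{eq:sections}, there is a natural bijection
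\[
\pi_0\Map(\An\X,\An\C[-k])\cong H^{-k}\Gamma(Z,\A).
\]
It is given by pulling back a universal class. For $k=0$ this class is $y$. For $k>0$ it is a nonzero element of $H^{-k}(\C[y])=\C y$. So, up to a fixed nonzero scalar, a strict morphism is sent to the class of its cocycle. In particular, the comparison map is surjective on $\pi_0$.

For injectivity, Lemma \ref{lem:strict} reduces us to two strict morphisms whose cocycles satisfy $y'-y=Q\eta$. The element $\eta$ defines a morphism $\X\to\K_k$; if $k=0$, take $\bar y'-\bar y$ as the conjugate of $Q\eta$. Our two morphisms are then the composites of one morphism $\X\to\C[-k]\times\K_k$ with the projection to $\C[-k]$ and with the sum map. These two maps are homotopic, since both are left inverse to the weak equivalence given by the zero section.

Thus the comparison map is bijective on $\pi_0$ for all $k$. On both sides, looping at $0$ replaces $\C[-k]$ by $\C[-k-1]$, compatibly with $\An$. So for the target $\C$ we get bijections on all homotopy groups based at $0$. Now $\C$ is a group object in $\Dol$ whose powers are preserved by $\An$. Hence the comparison map is a homomorphism of grouplike spaces, and is an equivalence. Looping gives the claim for all $k$.
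\end{proof}

\begin{proposition}\label{prop:charts}
Open subobjects of holomorphic charts are good targets.
\end{proposition}

\begin{proof}
The inclusion $\Y_U\to\Y$ is a fibration whose pullback along itself is an isomorphism. So it is a monomorphism in $\Dol_\infty$. By Lemma \ref{lem:strict}, maps to $\Y_U$ form the union of those components of $\Map(\X,\Y)$ whose underlying map lands in $U$. By (D1), open subobjects of good targets are therefore good.

Now $\C^n$ is good by Lemma \ref{lem:line} and (D2), and hence so is every $M\in\mathcal T$. If $\Y$ is good, then so is $\Y[\eta]$, by Lemmas \ref{lem:fiber} and \ref{lem:line}. Apply Proposition \ref{prop:tower}.
\end{proof}

\begin{proposition}\label{prop:descent}
For open subsets $U$ of the classical locus $Z$ of $\X$, put $h(U)=\Map_{\Dol_\infty}(\X_U,\Y)$.
\begin{enumerate}
\item If $Z$ is a disjoint union of open sets $U_i$, then $h(Z)\simeq\prod_ih(U_i)$.
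\item For every open $U\subset Z$,
\[
h(Z)\simeq\colim_{U'}\ h(U)\times_{h(U\cap U')}h(U'),
\]
where $U'$ runs over the open neighborhoods of $Z\setminus U$.
\end{enumerate}
\end{proposition}

\begin{proof}
The colimit is filtered. So in both cases the right-hand side is a functor $G(\Y)$ which preserves finite limits. We apply Lemma \ref{lem:formal} to the image of the identity in $G(\X)$.

An endomorphism of $\X$ fixing this element is locally homotopic to the identity. It therefore induces the identity on $Z$ and on each $H^*(\LL_x)$, and is a weak equivalence. This is condition (ii). In case (1), condition (i) holds because strict morphisms on the $U_i$ assemble to a strict morphism.

In case (2), a component of $G(\Y)$ is represented by strict morphisms $f:\X_U\to\Y$ and $f':\X_{U'}\to\Y$, together with a path between their restrictions to $U\cap U'$. The fibration of Proposition \ref{prop:path} represents the diagonal of $\Y$. So, by Lemma \ref{lem:strict}, the path is given by a strict morphism
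\[
H=(f,\eta,\bar y):\X_{U\cap U'}\to\Y\times\K,\qquad e\circ H=f'.
\]
Choose a real function $\chi$, regarded in $\A^0$, which is $0$ near $Z\setminus U'$ and $1$ near $Z\setminus U$. Put
\[
H_\chi=(f,\chi\eta,\chi\bar y).
\]
Since $(Q(\chi\eta))_\red=\chi\,(Q\eta)_\red$, this is a morphism to $\Y\times\K$, defined on all of $\X_U$.

Let $U'_1\subset U'$ be an open neighborhood of $Z\setminus U$ near which $\chi=1$. On $U\cap U'_1$ we have $H_\chi=H$. So $e\circ H_\chi$ and $f'|_{U'_1}$ glue to a strict morphism $f'':\X\to\Y$. Moreover, $H_\chi$ is a path from $f$ to $f''|_U$ which restricts to the given path on $U\cap U'_1$. Hence $f''$ maps to the given component.
\end{proof}

\begin{theorem}\label{thm:ff}
The functor $\An:\Dol_\infty\to\dAn$ is fully faithful.
\end{theorem}

\begin{proof}
Fix $\X$, $\Y$ and a continuous map $\phi$ between their classical loci. For $U\subset Z$ open, consider the comparison map for $\X_U$ and $\Y$, restricted to the components lying over $\phi|_U$. Call $U$ \emph{admissible} if this map is an equivalence for $U$ and for all of its open subsets.

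If $\phi(U)$ lies in a holomorphic chart, then $U$ is admissible, by Proposition \ref{prop:charts}. By (D1), both formulas of Proposition \ref{prop:descent} also hold in $\dAn$. The first shows that disjoint unions of admissible sets are admissible. The second shows that the union of two admissible sets is admissible, since $U'$ may be taken inside the second set. By Theorem \ref{thm:NN} and finite dimensionality, $Z$ is a finite union of disjoint unions of admissible sets. So $Z$ is admissible.
\end{proof}

\subsection{Essential surjectivity}
The next proposition uses smooth bundles in an essential way: after stabilization, a homotopy between charts becomes an isomorphism.

\begin{proposition}\label{prop:glue}
Let $X$ be a derived complex space covered by two open subspaces $U$ and $U'$. If both lie in the essential image of $\An$, then so does $X$.
\end{proposition}

\begin{proof}
Write $U\simeq\An\X$ and $U'\simeq\An\X'$, and put $U''=U\cap U'$. By Theorem \ref{thm:ff} and Lemma \ref{lem:strict}, the transition equivalence over $U''$ comes from a weak equivalence. By Theorem \ref{thm:brown}(2), it is represented by a span of trivial fibrations
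\[
\X_{U''}\longleftarrow\cP\longrightarrow\X'_{U''}.
\]
By Proposition \ref{prop:trivial}, these are stabilizations by bundles $N$ and $N'$ on $U''$.

\underline{Step 1: extending the bundles.} Compute $\LL^{-k}_\cP$ in two ways by \eqref{eq:stab}. Induction on $k$ shows that, in the Grothendieck group of bundles on $U''$, the class $[N_k]-[N'_k]$ is the difference of a class restricted from $U$ and a class restricted from $U'$. Hence there are bundles $A$ on $U$ and $A'$ on $U'$, and an integer $j$, such that over $U''$
\[
N_k\oplus A'\oplus\C^j\cong N'_k\oplus A\oplus\C^j.
\]
Choose $N^\perp$ with $N_k\oplus N^\perp\cong\C^i$, and put $B_k=N^\perp\oplus A\oplus\C^j$. Then
\[
N_k\oplus B_k\cong A\oplus\C^{i+j},\qquad N'_k\oplus B_k\cong A'\oplus\C^{i+j}.
\]
Do this for the finitely many $k$ such that $N_k$ or $N'_k$ is nonzero, and replace $\cP$ by $\cP\langle B\rangle$. This does not change the morphism represented by the span, and it replaces $N$ and $N'$ by $N\oplus B$ and $N'\oplus B$.

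We may thus assume that $N$ extends over $U$ and that $N'$ extends over $U'$. Replace $\X$ and $\X'$ by the corresponding stabilizations. By Proposition \ref{prop:trivial}, the transition equivalence is now represented by an isomorphism $\psi:\X_{U''}\to\X'_{U''}$ in $\Dol$.

\underline{Step 2: gluing the ambient manifolds.} Represent $\psi$ by an isomorphism between open sets $O\subset V$ and $O'\subset V'$, each meeting the classical locus in $U''$. Choose a continuous real function on $X$ equal to $0$ on $U\setminus U'$ and to $1$ on $U'\setminus U$. Extend its restrictions to continuous functions $\tau$ on $V$ and $\tau'$ on $V'$. Shrink $O$ and $O'$ so that $|\tau-\tau'\psi|<1/10$ on $O$. Then replace $V$ and $V'$ by
\[
O\cup\{\tau<2/5\}\qquad\text{and}\qquad O'\cup\{\tau'>3/5\}.
\]
These sets still contain the classical loci.

The graph of $\psi$ is now closed in $V\times V'$. Indeed, a limit point $(a,b)$ outside the graph would have $a\notin O$ and $b\notin O'$, and so $\tau'(b)-\tau(a)>1/5$, which is impossible. Gluing along $\psi$ therefore gives a Hausdorff manifold, and a Dolbeault dg-manifold $\X''$. The space $\An\X''$ is glued from $U$ and $U'$ along the given transition equivalence. By (D1), it is equivalent to $X$.
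\end{proof}

\begin{theorem}\label{thm:main}
The functor $\An:\Dol_\infty\to\dAn^{\m{ft}}$ is an equivalence of $\infty$-categories.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:tower} and Theorem \ref{thm:ff}, only essential surjectivity remains. Every map $\An\Y\to\Omega^k\C$ is given by a cocycle, and by Lemma \ref{lem:fiber} its fiber is $\An(\Y[\eta])$. So every cell lies in the essential image, with a model whose dimension, ranks and degrees are bounded in terms of its size. Open subspaces of cells therefore lie in the essential image too, and so do countable disjoint unions of these, provided the sizes are bounded.

A space of finite type has finite covering dimension. It is thus covered by finitely many such disjoint unions. Apply Proposition \ref{prop:glue} repeatedly.
\end{proof}

\begin{corollary}
A morphism in $\Dol$ is a weak equivalence if and only if it induces a homeomorphism of classical loci and a quasi-isomorphism of the sheaves $\A|_Z$.
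\end{corollary}

\begin{proof}
By (D4) and Proposition \ref{prop:an}, the second condition says that $\An$ inverts the morphism. By Theorem \ref{thm:ff}, this holds exactly when the morphism is invertible in $\Dol_\infty$.
\end{proof}

\begin{corollary}
Let $X$ be a derived complex space of finite type, for example a compact local complete intersection. There are an almost complex manifold $(V,J)$ and a section $s$ of a smooth vector bundle on $V$, with the following properties. The ideal $I$ generated by the components of $s$ satisfies $\db_JI\subset I\Omega^{0,1}$, and the classical complex space underlying $X$ is
\[
\Big(s^{-1}(0),\ \ker\big(\db_J:\Ci_V/I\to\Omega^{0,1}/I\Omega^{0,1}\big)\Big).
\]
\end{corollary}

\begin{proof}
Write $X\simeq\An\X$, and take $J$ and $s$ as in Remark \ref{rem:J}. The quotient of $\A$ by the dg-ideal generated by $\A^{<0}$ is $\Omega^{0,\bullet}/I\Omega^{0,\bullet}$, and its differential on functions is induced by $\db_J$. In particular $\db_JI\subset I\Omega^{0,1}$.

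In a holomorphic chart, this quotient is the Dolbeault complex tensored over $\cO_M$ with $H^0(\cO_M[\xi])$. Germs of smooth functions are flat over germs of holomorphic functions \cite{Mal2}. Hence the quotient is a resolution of $H^0(\cO_M[\xi])=\pi_0\cO_X^{\alg}$.
\end{proof}

\end{document}
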